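# Embedded Neumann–Poincaré eigenvalues: a short proof by Dirichlet's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Shipman proved that attaching a small corner to a smooth symmetric curve produces eigenvalues inside the essential spectrum of the Neumann–Poincaré operator. We give a short proof based on Dirichlet integrals. The perturbation estimate becomes one application of the Cauchy–Schwarz inequality. The even and odd essential spectra are separated by a reflection and Dirichlet's principle. No spectral result for domains with corners is assumed.

## 1. The theorem

Let $\Gamma=\partial\Omega$ be a Lipschitz Jordan curve in $\mathbb R^2$, with $\Omega$ bounded and outer normal $\mathbf n$. Put
$$
K^*_\Gamma\phi(x)=\frac1{2\pi}\int_\Gamma\frac{(x-y)\cdot \mathbf n_x}{|x-y|^2}\,\phi(y)\,ds(y),
\qquad
S_\Gamma\phi(x)=-\frac1{2\pi}\int_\Gamma\log(\beta|x-y|)\,\phi(y)\,ds(y).
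$$
For small $\beta>0$, the operator $K^*_\Gamma$ is self-adjoint on $H^{-1/2}(\Gamma)$ with the energy norm $\|\phi\|^2=(\phi,S_\Gamma\phi)_\Gamma$. Here $(\cdot,\cdot)_\Gamma$ is the duality pairing that extends the $L^2(\Gamma)$ inner product.

The words *symmetric*, *even* and *odd* refer to the reflection $x\mapsto x^*$ in the line $L=\{x_2=0\}$. A symmetric Jordan curve meets $L$ in two points $p,q$. We call it a **one-corner curve** if:

- its upper half $\gamma$ is a regular $C^2$ arc, endpoints included;
- $\gamma$ is perpendicular to $L$ at $q$;
- the interior angle at $p$ is $2\omega$, where $0<\omega<\pi$ and $\omega\ne\pi/2$.

The corner is *outward* if $\omega<\pi/2$ and *inward* otherwise. We write
$$b=\left|\tfrac12-\tfrac\omega\pi\right|.$$

**Theorem A** (Li–Shipman [LS, Theorem 8]). *Let $\Gamma_0$ be a symmetric Jordan curve of class $C^{2,\alpha}$. Suppose that $K^*_{\Gamma_0}$ has eigenvalues $\lambda^e_j$ with even eigenfunctions and $\lambda^o_j$ with odd eigenfunctions, such that either*

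*(a) $\lambda^e_m<\dots<\lambda^e_1<0<\lambda^o_1<\dots<\lambda^o_n$, or*

*(b) $\lambda^o_m<\dots<\lambda^o_1<0<\lambda^e_1<\dots<\lambda^e_n<\frac12$.*

*Then there is a symmetric Lipschitz perturbation $\Gamma$ of $\Gamma_0$, of class $C^{2,\alpha}$ except at one corner, such that $K^*_\Gamma$ has $m+n$ eigenvalues with the same signs, order and parities, all lying within its essential spectrum. The corner is outward in case (a) and inward in case (b).*

*More precisely, any such angle for which $b$ exceeds the moduli of the given eigenvalues may be used. The perturbation can be confined to an arbitrarily small disc about either point of $\Gamma_0\cap L$, and the new eigenvalues can be made arbitrarily close to the old ones.*

### Previous work

Embedded eigenvalues were observed numerically by Helsing, Kang and Lim [HKL]. Li and Shipman's idea, which we keep, is to place an isolated eigenvalue of one parity inside the essential spectrum of the other. Their proof has two parts.

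1. They transplant an eigenfunction from $\Gamma_0$ to $\Gamma$. This uses Krein's theory of spaces with two norms, regularity of eigenfunctions, a cutoff with a mean correction, kernel estimates, and a uniform bound for $S_\Gamma$ over a specially constructed class of curves ("type $T$").
2. They find the even and odd essential spectra. This uses the spectral resolution for intersecting discs of Kang, Lim and Yu [KLY] and the localization theory of Perfekt and Putinar [PP2].

Later work treats absolute continuity [P], complex resonances [BHM] and a three-dimensional analogue [LPS]. I know of no other proof of Theorem A.

### What is new

We replace the first part by the one-line inequality (4) below. We replace the second by two elementary lemmas, both proved in full. The proof also gives a stronger, explicit statement.

Call a nonzero real number $\lambda$ **admissible** for a parity if it has the sign shown here.

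| | even | odd |
|---|---|---|
| outward corner | $\lambda<0$ | $\lambda>0$ |
| inward corner | $\lambda>0$ | $\lambda<0$ |

**Theorem B.** *Let $\Gamma_0=\partial\Omega_0$ be any symmetric Lipschitz Jordan curve, and let $\Gamma=\partial\Omega$ be any one-corner curve. Let $K^*_{\Gamma_0}\phi=\lambda\phi$, where $\phi$ is even or odd, has mean zero, and satisfies $\|\phi\|=1$. Suppose that $\lambda$ is admissible for the parity of $\phi$ and that*
$$
\rho:=\Big(\int_{\Omega\triangle\Omega_0}|\nabla S_{\Gamma_0}\phi|^2\Big)^{1/2}<\min\big(|\lambda|,\;b-|\lambda|\big).
$$
*Then $K^*_\Gamma$ has an eigenfunction of the same parity whose eigenvalue $\tilde\lambda$ satisfies*
$$|\tilde\lambda-\lambda|\le\rho,\qquad \tilde\lambda\in(-b,b)\subset\sigma_{\rm ess}(K^*_\Gamma).$$

Thus, once the angle is fixed, the perturbation need only be small in area.

The tools have well-known sources. The variational operator in Section 2 goes back to Poincaré; see [KPS], and see [BDT], where strong convergence of such operators is used in homogenization. Comparing energies by reflection goes back to Ahlfors [A] and underlies the T-coercivity method [BCC]. Lemma 2 is known [PP2, BZ], and our proof shortens that of Bonnetier and Zhang [BZ].

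### Standard facts used

We use the following facts about Lipschitz curves; see [M], [PP1] and [P, Section 3].

The mean-zero subspace $H_0^{-1/2}(\Gamma)$ is invariant under $K^*_\Gamma$, and the spectrum on it lies in $(-\frac12,\frac12)$. Its orthogonal complement is spanned by an eigenfunction with eigenvalue $\frac12$. From Section 2 on we restrict $K^*_\Gamma$ to $H_0^{-1/2}(\Gamma)$, which does not change the essential spectrum.

For $\phi\in H_0^{-1/2}(\Gamma)$, the potential $S_\Gamma\phi$ belongs to $H^1_{\rm loc}(\mathbb R^2)$, is harmonic off $\Gamma$, and has gradient $O(|x|^{-2})$ at infinity. Its interior and exterior normal derivatives are $(\frac12-K^*_\Gamma)\phi$ and $(-\frac12-K^*_\Gamma)\phi$.

We also use basic Sobolev space theory, Weyl's criterion, and the inequality
$$
\operatorname{dist}(\lambda,\sigma(T))\,\|u\|\le\|(T-\lambda)u\| \tag{1}
$$
for a bounded self-adjoint operator $T$.

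## 2. One Hilbert space for all curves

Write $E_X(u)=\int_X|\nabla u|^2$. Let $\mathcal H$ be the Hilbert space of functions $u\in H^1_{\rm loc}(\mathbb R^2)$ with $\|u\|^2:=E_{\mathbb R^2}(u)<\infty$, taken modulo constants. The space $C_c^\infty(\mathbb R^2)$ is dense in $\mathcal H$.

For a measurable set $X\subset\mathbb R^2$, define a bounded self-adjoint operator $A_X$ on $\mathcal H$ by
$$
\langle A_Xu,v\rangle=\int_{\mathbb R^2}a_X\,\nabla u\cdot\nabla\bar v,
\qquad a_X=\tfrac12-\mathbf 1_X .
$$

Let $\Gamma=\partial\Omega$ be a Lipschitz Jordan curve, and abbreviate $S=S_\Gamma$ and $K^*=K^*_\Gamma$. For $\phi\in H_0^{-1/2}(\Gamma)$ and $v\in\mathcal H$, Green's formula gives
$$
\int_\Omega\nabla S\phi\cdot\nabla\bar v=\big((\tfrac12-K^*)\phi,v\big)_\Gamma,
\qquad
\int_{\mathbb R^2\setminus\Omega}\nabla S\phi\cdot\nabla\bar v=\big((\tfrac12+K^*)\phi,v\big)_\Gamma .
$$
Adding and subtracting, we obtain
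$$
\langle S\phi,v\rangle=(\phi,v)_\Gamma,\qquad A_\Omega S=SK^*. \tag{2}
$$
So $S$ is an isometry onto a closed subspace $\mathcal H_\Gamma$ of $\mathcal H$, and it identifies $K^*$ with the restriction of $A_\Omega$ to $\mathcal H_\Gamma$.

By (2), $\mathcal H_\Gamma^\perp$ consists of the functions $v$ that are constant on $\Gamma$. Taking the constant to be zero, we can split such a $v$ into $v\mathbf 1_\Omega$ and $v\mathbf 1_{\mathbb R^2\setminus\Omega}$. On these pieces $A_\Omega$ acts as $-\frac12$ and $\frac12$. Hence
$$
\sigma(A_\Omega)\cap(-\tfrac12,\tfrac12)=\sigma(K^*_\Gamma). \tag{3}
$$
If $\Gamma$ is symmetric, everything commutes with the reflection in $L$. Then (3) also holds for the even and odd parts separately.

The same orthogonality gives **Dirichlet's principle**. Let $D$ be either side of $\Gamma$. If $u\in\mathcal H_\Gamma$, $w\in\mathcal H$ and $w=u$ on $\Gamma$, then $(w-u)\mathbf 1_D\perp u$, and so $E_D(u)\le E_D(w)$.

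Finally, $|a_X-a_Y|=\mathbf 1_{X\triangle Y}$, so the Cauchy–Schwarz inequality gives
$$
\|(A_X-A_Y)u\|^2\le E_{X\triangle Y}(u). \tag{4}
$$
This is the only perturbation estimate we need.

## 3. Separating the parities

**Lemma 1.** *Let $\Gamma$ be a one-corner curve. For each parity, the essential spectrum of the corresponding part of $K^*_\Gamma$ contains no admissible number.*

*Proof.* The arc $\gamma$ divides the open upper half-plane $\mathbb R^2_+$ into a narrow part $N$, whose angle at $p$ is acute, and a wide part $W$. The upper half of $\Omega$ is $N$ for an outward corner and $W$ for an inward corner. Thus, for even or odd $u$,
$$
\langle A_\Omega u,u\rangle=\pm\big(E_W(u)-E_N(u)\big), \tag{5}
$$
with the plus sign for an outward corner.

*Step 1: near $\gamma$, the narrow part reflects into the wide part.* Parametrize $\gamma$ by arclength $s\in[0,\ell]$ from $p$ to $q$, and prolong it slightly below $L$ as a $C^2$ arc. Let $\nu(s)$ be the unit normal on the side of $N$.

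For small $\delta>0$, the map $(s,t)\mapsto\gamma(s)+t\nu(s)$ is a $C^1$ diffeomorphism from $(-\delta,\ell+\delta)\times(-\delta,\delta)$ onto a neighbourhood $U$ of $\gamma$. The sets $N\cap U$ and $W\cap U$ are the parts of $U\cap\mathbb R^2_+$ where $t>0$ and $t<0$, respectively.

Let $R:U\to U$ be the map $(s,t)\mapsto(s,-t)$, which fixes $\gamma$ pointwise. In these coordinates the Euclidean metric is $(1-\kappa(s)t)^2ds^2+dt^2$, where the curvature $\kappa$ is bounded. Therefore
$$
E_X(f\circ R)\le(1+C\delta)\,E_{R(X)}(f)\qquad(X\subset U,\ f\in H^1(U)), \tag{6}
$$
with $C$ independent of $\delta$.

For small $\delta$ we also have
$$
R(N\cap U)\subset W. \tag{7}
$$
Indeed, we need only check that the image stays above $L$, and this is in question only near $p$ and $q$. Near $q$, the line $L$ is the normal line $s=\ell$, and $R$ preserves $s$. Near $p$, the second component of $\nu$ is negative, because the angle of $N$ is acute. So $Rx=x-2t\nu(s)$ is higher than $x$ when $t>0$.

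*Step 2: comparing energies.* Choose $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ near $\gamma$. Functions with compact support in $U$ are extended by zero. Represent each $u\in\mathcal H_\Gamma$ by the function with mean zero on a fixed disc that contains $U$ and is centred on $L$. This choice respects parity.

If $u$ is even, restrict $(\eta u)\circ R$ to $\mathbb R^2_+$ and extend it evenly. The result agrees with $u$ on $\Gamma$. Dirichlet's principle, (6) and (7) give
$$
E_N(u)\le E_N\big((\eta u)\circ R\big)\le(1+C\delta)\,E_W(\eta u). \tag{8}
$$

If $u$ is odd, it vanishes on $L$, so $f=\eta u\mathbf 1_{\mathbb R^2_+}$ belongs to $H^1(\mathbb R^2)$. So does the function $w(s,t)=f(s,|t|)$. On $\{t>0\}$ the function $f$ vanishes outside $N$, so by (7) $w$ vanishes below $L$. The odd function $w(x)-w(x^*)$ therefore agrees with $u$ on $\Gamma$. Dirichlet's principle and (6) give
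$$
E_W(u)\le E_W(w)\le(1+C\delta)\,E_N(\eta u). \tag{9}
$$

*Step 3: removing the cutoff.* Let $\mu$ lie in the essential spectrum of the even or odd part. By (2) and Weyl's criterion, there are unit vectors $u_j\in\mathcal H_\Gamma$ of that parity with $u_j\rightharpoonup0$ and $\langle A_\Omega u_j,u_j\rangle\to\mu$.

By Poincaré's inequality and Rellich's theorem, $u_j\nabla\eta\to0$ in $L^2$. Hence $E_X(\eta u_j)\le E_X(u_j)+o(1)$ for $X=N,W$. Insert this in (8) or (9), let $j\to\infty$, and then let $\delta\to0$. We find that
$$\lim_{j\to\infty}\big(E_W(u_j)-E_N(u_j)\big)$$
is nonnegative in the even case and nonpositive in the odd case. By (5), $\mu$ is not admissible. $\square$

## 4. The corner produces an interval of spectrum

**Lemma 2.** *If $\Gamma$ is a one-corner curve, then $[-b,b]\subset\sigma_{\rm ess}(K^*_\Gamma)$.*

*Proof.* Take $p$ as the origin, with polar coordinates $(r,\theta)$ in which the tangent sector of $\Omega$ is $V=\{|\theta|<\omega\}$. Dilations are unitary on $\mathcal H$, so $\sigma(A_{k\Omega})=\sigma(A_\Omega)$ for $k>0$. As $k\to\infty$ we have $\mathbf 1_{k\Omega}\to\mathbf 1_V$ almost everywhere. By (1), (4) and dominated convergence,
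$$
\operatorname{dist}(\lambda,\sigma(A_\Omega))\,\|w\|\le\|(A_V-\lambda)w\|\qquad(w\in\mathcal H). \tag{10}
$$

On the sector we separate variables. Fix $\xi>0$, let $c$ be either $\cosh$ or $\sinh$, and define a continuous $2\pi$-periodic function by
$$
g(\theta)=\frac{c(\xi\theta)}{c(\xi\omega)}\quad(|\theta|\le\omega),
\qquad
g(\theta)=\frac{c(\xi(\pi-\theta))}{c(\xi(\pi-\omega))}\quad(\omega\le\theta\le2\pi-\omega).
$$
The function $h(\theta)=(a_V-\lambda)g'(\theta)$ is continuous precisely when
$$
(\tfrac12+\lambda)\,\frac{c'}{c}(\xi\omega)=(\tfrac12-\lambda)\,\frac{c'}{c}\big(\xi(\pi-\omega)\big),
$$
that is, when
$$
\lambda=\pm\frac{\sinh(\xi(\pi-2\omega))}{2\sinh(\xi\pi)}. \tag{11}
$$
The sign is plus for $\cosh$ and minus for $\sinh$.

Fix this $\lambda$, and put $u=r^{i\xi}g(\theta)$ and $v=r^{i\xi}h(\theta)/(i\xi)$. Both functions are bounded, and locally Lipschitz away from the origin with gradient $O(1/r)$. Since $h'=\xi^2(a_V-\lambda)g$, they satisfy
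$$
(a_V-\lambda)\nabla u=\nabla^\perp v,\qquad \nabla^\perp=(-\partial_2,\partial_1).
$$

For $\varepsilon>0$ let $\chi=\min(r,1/r)^\varepsilon$. Then $|\nabla\chi|=\varepsilon\chi/r$ and $\int_{\mathbb R^2}\chi^2r^{-2}=2\pi/\varepsilon$. Hence $\chi u,\chi v\in\mathcal H$, and
$$
\|\nabla\chi\|_{L^2}^2=2\pi\varepsilon,
\qquad
\|\chi u\|^2\ge\frac1\varepsilon\int_0^{2\pi}|g'|^2\,d\theta,
$$
where the lower bound comes from the angular derivative. Moreover,
$$
(a_V-\lambda)\nabla(\chi u)=\nabla^\perp(\chi v)+(a_V-\lambda)\,u\nabla\chi-v\nabla^\perp\chi .
$$
The first term on the right is divergence free, so it is orthogonal in $L^2$ to the gradient of every element of $\mathcal H$. The other two terms have $L^2$ norm $O(\sqrt\varepsilon)$. Thus $\|(A_V-\lambda)(\chi u)\|=O(\sqrt\varepsilon)$. Taking $w=\chi u$ in (10) and letting $\varepsilon\to0$ gives $\lambda\in\sigma(A_\Omega)$.

The modulus of (11) is continuous in $\xi$. It tends to $b$ as $\xi\to0$ and to $0$ as $\xi\to\infty$. Both signs occur and the spectrum is closed, so $[-b,b]\subset\sigma(A_\Omega)$. By (3), this interval lies in $\sigma(K^*_\Gamma)$. None of its points is isolated, so it lies in the essential spectrum. $\square$

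## 5. Proofs of the theorems

**Proof of Theorem B.** By (2), $u=S_{\Gamma_0}\phi$ is a unit vector in $\mathcal H$ with $A_{\Omega_0}u=\lambda u$. It has the parity of $\phi$. By (4),
$$\|(A_\Omega-\lambda)u\|=\|(A_\Omega-A_{\Omega_0})u\|\le\rho .$$
By (1), the part of $A_\Omega$ of that parity has a spectral point $\tilde\lambda$ with $|\tilde\lambda-\lambda|\le\rho$.

The bound on $\rho$ implies that $\tilde\lambda$ is admissible and lies in $(-b,b)$. By (3), it belongs to the spectrum of the corresponding part of $K^*_\Gamma$. By Lemma 1, it is not in the essential spectrum of that part, so it is an eigenvalue of that part. By Lemma 2, $(-b,b)\subset\sigma_{\rm ess}(K^*_\Gamma)$. $\square$

**Proof of Theorem A.** Each given eigenfunction is odd or has an eigenvalue different from $\frac12$, so it has mean zero. The given eigenvalues therefore lie in $(-\frac12,\frac12)$. Choose any $\omega$ for which $b$ exceeds all their moduli, with $\omega<\pi/2$ in case (a) and $\omega>\pi/2$ in case (b). All the given eigenvalues are then admissible.

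Place the origin at either point of $\Gamma_0\cap L$. After reversing the $x_1$-axis if necessary, the interior $\Omega_0$ of $\Gamma_0$ is given near the origin by $x_1>F(x_2)$. Here $F$ is even and of class $C^{2,\alpha}$, with $F(0)=F'(0)=0$. Take an even function $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and replace $F$ by
$$
F_\tau(y)=F(y)+\zeta(y/\tau)\,|y|\cot\omega .
$$
For small $\tau>0$ this gives a one-corner curve $\Gamma_\tau=\partial\Omega_\tau$ with interior angle $2\omega$. It is of class $C^{2,\alpha}$ away from the corner, and $\Omega_\tau\triangle\Omega_0$ lies in a disc of radius $O(\tau)$ about the origin.

For each of the finitely many normalized eigenfunctions $\phi$, the function $|\nabla S_{\Gamma_0}\phi|^2$ is integrable. Hence $\rho\to0$ as $\tau\to0$, and for small $\tau$ Theorem B applies to all of them at once. It gives embedded eigenvalues of $K^*_{\Gamma_\tau}$ with the prescribed parities, which converge to the given eigenvalues. For small $\tau$ they therefore have the same signs and the same strict order. $\square$

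The shape of the inserted corner plays no role. The last paragraph applies to any one-corner curves of angle $2\omega$ with $|\Omega_\tau\triangle\Omega_0|\to0$. In particular, it applies to the symmetric type $T$ perturbations of [LS] as their discs shrink, without the uniform Lipschitz condition or the arclength conditions imposed there.
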